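\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Asc}{Asc}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\msn}{\mathfrak{S}_n}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\FF}{\mathcal{F}}

\title{Eulerian polynomials, total positivity and canonical bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

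\begin{document}

\begin{abstract}
We prove that the real-rootedness of Eulerian polynomials, and the interlacing behind it, hold coefficientwise.
We first show that all Toeplitz minors of the Eulerian polynomial of a generic unitriangular matrix are nonnegative in the dual canonical basis.
As consequences, all Toeplitz minors of the $(\des,\maj,\inv)$-Eulerian polynomials and of the weighted $\mathbf{s}$-Eulerian polynomials have nonnegative coefficients, and those of the Foulkes characters are Schur positive.
We then use Steinberg modules to show that the refinements by the last letter are fully interlacing, again coefficientwise.
Stability alone cannot give such results: we construct a stable symmetric polynomial with nonnegative coefficients that is not Schur positive.
\end{abstract}

\maketitle

\section{Introduction}

Let $f(x)=\sum_i f_ix^i$ be a polynomial, with $f_i=0$ for $i<0$. The \emph{Toeplitz minors} of $f$ are the minors of the matrix $(f_{j-i})_{i,j\geqslant 0}$. If the $f_i$ are nonnegative reals, then all Toeplitz minors are nonnegative if and only if $f$ has only real zeros~\cite{ASW}. When the $f_i$ are polynomials in further variables, we call $f$ \emph{coefficientwise totally positive} if every Toeplitz minor has nonnegative coefficients. This property implies real-rootedness at all nonnegative values of the variables, and its $2\times2$ case is strong log-concavity. It is equivalent to the Schur positivity of $f(x_1)f(x_2)\cdots f(x_b)$ for every $b$ (see Lemma~\ref{schur}, and compare~\cite{Stanley98}).

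Let $\msn$ be the set of permutations of $[n]=\{1,\ldots,n\}$. For a word $w=w_1\cdots w_n$, put $\Des(w)=\{i: w_i>w_{i+1}\}$ and $\des(w)=|\Des(w)|$. Frobenius~\cite{Frobenius} proved that the Eulerian polynomial $\sum_{\pi\in\msn}x^{\des(\pi)}$ has only real zeros. Its $\gamma$-positivity, log-concavity and unimodality all follow from this fact~\cite{Athanasiadis}.

Much recent work asks which of these properties survive, coefficient by coefficient, when further statistics are recorded. For example, Chen and Fu~\cite{ChenFu} and Ma, Ma, Yeh and Yeh~\cite{MMYY} extended the $\gamma$-expansion to $e$-positive expansions of multivariate Eulerian polynomials of Stirling permutations. For real-rootedness itself, the general theorems that we know are pointwise. Savage and Visontai~\cite{SV} treated the $\mathbf{s}$-Eulerian polynomials and their $q$-analogues at nonnegative values of the parameters. Br\"and\'en and Saud Maia Leite~\cite{BS} treated the chain polynomials of totally nonnegative real matrices. Coefficientwise total positivity is well developed for Hankel minors, where continued fractions are available~\cite{DS,PSZ}.

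The aim of this paper is to prove the coefficientwise form of Frobenius's theorem. For $\pi\in\msn$, let $c_i(\pi)=\#\{j<i:\pi(j)>\pi(i)\}$. Write $y^S=\prod_{i\in S}y_i$, and define
\begin{equation}\label{An}
A_n(x;\mathbf{y},\mathbf{t})=\sum_{\pi\in\msn}x^{\des(\pi)}y^{\Des(\pi)}\prod_{i=1}^n t_{i,c_i(\pi)}.
\end{equation}
Setting $y_i=u^i$ and $t_{i,c}=q^c$ gives
$$A_n(x,u,q)=\sum_{\pi\in\msn}x^{\des(\pi)}u^{\maj(\pi)}q^{\inv(\pi)}.$$
We show that~\eqref{An} is coefficientwise totally positive. This is a special case of each of our two main results. Theorem~\ref{main1} concerns an arbitrary unitriangular matrix, and it also gives Schur positivity for the Foulkes characters. Theorem~\ref{main2} concerns interlacing. To our knowledge both are new, even for the polynomials $A_n(x,1,q)$.

The closest earlier results are on immanants. For the polynomial $\det(I+xM)$, positivity of the Toeplitz minors follows from theorems of Greene~\cite{Greene}, Stembridge~\cite{Stembridge} and Haiman~\cite{Haiman}; see also Rhoades and Skandera~\cite{RS}. Our polynomials take this form only after division by their constant terms, and the entries of $M$ are then rational functions involving subtraction. We avoid this division by a trace formula, which is an algebraic version of the evaluation of annular webs by skew Howe duality~\cite{CKM,QR}. Our use of Steinberg modules is in the spirit of Frobenius contraction~\cite{GK}. Neither argument covers the polynomials of~\cite{MMYY} that record plateaux, and we leave their coefficientwise total positivity open.

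Section~\ref{sec2} collects what we need about canonical bases. In Section~\ref{sec3} we study Toeplitz minors, and in Section~\ref{sec4} we study interlacing. In Section~\ref{sec5} we show that stability does not imply Schur positivity.

\section{The theory of canonical bases}\label{sec2}

Let $U=\CC^{n+1}$ have basis $u_0,\ldots,u_n$. Let $N$ be the group of lower unitriangular matrices $R=(r_{ij})_{0\leqslant i,j\leqslant n}$, acting by $Ru_j=\sum_i r_{ij}u_i$. Its Lie algebra $\mathfrak{n}$ is generated by the matrix units $F_i=E_{i,i-1}$, where $i\in[n]$.

Let $\BB$ be Lusztig's canonical basis of the enveloping algebra of $\mathfrak{n}$. The coordinate ring $\CC[N]$ is the graded dual of this algebra. The basis $\BB^*$ dual to $\BB$ is the \emph{dual canonical basis}, and it consists of polynomials in the $r_{ij}$ with integer coefficients. We write $\mathcal{C}_n$ for the set of nonnegative linear combinations of elements of $\BB^*$.

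\begin{proposition}[{\cite[14.4.11, 14.4.13, 21.1.2]{Lusztig}}]\label{lusztig}
Let $W$ be an irreducible polynomial $\GL(U)$-module with highest weight vector $v$.
\begin{itemize}
\item[$(i)$] The nonzero vectors $bv$, where $b\in\BB$, are distinct and form a basis of $W$ consisting of weight vectors. We call it a canonical basis of $W$. It is unique up to a common scalar.
\item[$(ii)$] Each $F_i$ belongs to $\BB$, and a product of elements of $\BB$ is a nonnegative integer combination of elements of $\BB$.
\item[$(iii)$] The construction in $(i)$, applied to a lowest weight vector and the upper triangular subalgebra, also gives a canonical basis of $W$.
\end{itemize}
\end{proposition}

We also use the following standard property. For $J\subseteq[n]$, the elements of $\BB$ whose weights involve only the simple roots indexed by $J$ form the canonical basis of the subalgebra generated by the $F_i$ with $i\in J$.

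Let $U'$ be the span of $u_1,\ldots,u_{n-1}$, and regard $\GL(U')$ as a subgroup of $\GL(U)$.

\begin{lemma}\label{levi}
Let $B$ be a canonical basis of $W$.
\begin{itemize}
\item[$(i)$] For $w,w'\in B$, the coefficient of $w'$ in $Rw$, as a function of $R\in N$, belongs to $\mathcal{C}_n$.
\item[$(ii)$] Let $W^+$ and $W^-$ be the irreducible $\GL(U')$-modules generated by a highest and a lowest weight vector of $W$, respectively. Then $B\cap W^{\pm}$ is a canonical basis of $W^{\pm}$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ The coefficient of $b^*$ in this function is the coefficient of $w'$ in $bw$. Write $w=b_1v$ with $b_1\in\BB$. Then $bw=(bb_1)v$ is a nonnegative combination of elements of $B$, by Proposition~\ref{lusztig}$(i)$ and $(ii)$.

$(ii)$ For $W^+$, apply the standard property above with $J=\{2,\ldots,n-1\}$. For $W^-$, use Proposition~\ref{lusztig}$(iii)$ to construct $B$ from a lowest weight vector. The same property shows that $B\cap W^-$ is the basis of $W^-$ constructed from this vector. Now apply Proposition~\ref{lusztig}$(iii)$ to $\GL(U')$.
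\end{proof}

The cone $\mathcal{C}_n$ has two positive specializations. Below, $h_m$ denotes the complete homogeneous symmetric function.

\begin{proposition}\label{special}
Let $\varphi\in\mathcal{C}_n$.
\begin{itemize}
\item[$(i)$] If $R$ is a product of matrices $I+aF_i$, where each $a$ is a polynomial with nonnegative coefficients, then $\varphi(R)$ has nonnegative coefficients.
\item[$(ii)$] If $R=(h_{i-j})_{0\leqslant i,j\leqslant n}$, then $\varphi(R)$ is Schur positive.
\end{itemize}
\end{proposition}

\begin{proof}
$(i)$ We have $I+aF_i=\exp(aF_i)$. Expand the product of the exponentials and apply Proposition~\ref{lusztig}$(ii)$.

$(ii)$ This is known; in terms of immanants it goes back to~\cite{Haiman,RS}. We recall one explanation. By Ariki's theorem~\cite{Ariki}, in the form given in~\cite{LNT}, the ring $\mathbb{Z}[r_{ij}:i>j]$ is the Grothendieck ring of a category of modules over affine Hecke algebras with generic parameter. The product is induction, and $\BB^*$ is the set of classes of simple modules. The element $r_{ij}$ is the class of a one-dimensional module that is trivial on the finite Hecke algebra of $\mathfrak{S}_{i-j}$. Restriction to the finite Hecke algebras, followed by the Frobenius characteristic, is a ring homomorphism. It sends $r_{ij}$ to $h_{i-j}$, and it sends every module to a Schur positive function.
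\end{proof}

\section{Eulerian polynomials of unitriangular matrices}\label{sec3}

\subsection{Preliminary}

Fix $b\geqslant1$ and put $\delta=(b-1,\ldots,1,0)$. For a sequence $\gamma$ of length $b$, let $a_\gamma=\det(x_j^{\gamma_i})$. Thus $s_\lambda=a_{\lambda+\delta}/a_\delta$ is the Schur polynomial in $x_1,\ldots,x_b$.

\begin{lemma}\label{schur}
Write $f(x_1)\cdots f(x_b)=\sum_\lambda D_\lambda s_\lambda$. Then each $D_\lambda$ is a Toeplitz minor of $f$, and every Toeplitz minor of order $b$ is a nonnegative integer combination of the $D_\lambda$.
\end{lemma}

\begin{proof}
Let $\gamma$ and $\eta$ be strictly decreasing sequences of nonnegative integers. The coefficient of $x^\eta$ in $a_\gamma\prod_jf(x_j)$ is $\det(f_{\eta_j-\gamma_i})$. Hence the Toeplitz minors of order $b$ are the Schur coefficients of the products $s_\mu\prod_jf(x_j)$. The Littlewood--Richardson rule completes the proof.
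\end{proof}

For $R\in N$ and $S\subseteq[n-1]$, let $\beta_R(S)$ be the minor of $R$ with rows $S\cup\{n\}$ and columns $\{0\}\cup S$. The corresponding submatrix is a Hessenberg matrix with ones on its superdiagonal. Expanding its determinant gives
\begin{equation}\label{beta}
\beta_R(S)=\sum_{T=\{i_1<\cdots<i_k\}\subseteq S}(-1)^{|S|-k}\,r_{n,i_k}r_{i_k,i_{k-1}}\cdots r_{i_1,0},
\end{equation}
where the product is $r_{n,0}$ for $T=\emptyset$.

\begin{definition}
The Eulerian polynomial of $R$ is
$$H_R(x)=\sum_{S\subseteq[n-1]}\beta_R(S)\,y^Sx^{|S|}.$$
\end{definition}

For the Pascal matrix and $y_i=1$, this is the classical Eulerian polynomial of $\msn$. In general, $\beta_R$ is the flag $h$-vector associated with the chain polynomial of $R$; see~\cite{BS}.

\subsection{Main results}

\begin{theorem}\label{main1}
For every $n\geqslant 1$, every Toeplitz minor of $H_R(x)$, regarded as a polynomial in $y_1,\ldots,y_{n-1}$, has all its coefficients in $\mathcal{C}_n$.
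\end{theorem}

Every totally nonnegative matrix in $N$ is a product of matrices $I+aF_i$ with $a\geqslant 0$. So Theorem~\ref{main1} and Proposition~\ref{special}$(i)$ show that $H_R$ is real-rooted for such a matrix when all $y_i\geqslant0$, in agreement with~\cite{BS}.

We now give the coefficientwise consequences. For words over $\{0,1,\ldots,r-1\}$, define
$$W_{n,a}(x)=\sum_{w_1\cdots w_n,\ w_n=a}x^{\des(w)}y^{\Des(w)}\prod_{i=1}^nt_{i,w_i},\qquad W_n(x)=\sum_{a=0}^{r-1}W_{n,a}(x).$$

\begin{corollary}\label{words}
The polynomials $W_n(x)$ and $A_n(x;\mathbf{y},\mathbf{t})$ are coefficientwise totally positive. In particular, all Toeplitz minors of $A_n(x,u,q)$ lie in $\mathbb{N}[u,q]$.
\end{corollary}

\begin{proof}
Put $R=R_{r-1}\cdots R_1R_0$, where $R_a=(I+t_{n,a}F_n)\cdots(I+t_{1,a}F_1)$. Then $r_{ij}$ is the sum of $\prod_{l=j+1}^it_{l,w_l}$ over all weakly increasing words $w_{j+1}\cdots w_i$. By~\eqref{beta} and inclusion--exclusion, $\beta_R(S)$ enumerates the words with descent set $S$. Hence $H_R=W_n$, and we may apply Theorem~\ref{main1} and Proposition~\ref{special}$(i)$.

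The map $\pi\mapsto(c_1(\pi),\ldots,c_n(\pi))$ is a bijection onto the sequences with $0\leqslant c_i<i$. Moreover, $\pi(i)>\pi(i+1)$ if and only if $c_i<c_{i+1}$. Take $r\geqslant n$ and $w_i=r-1-c_i$, and give weight zero to the letters that cannot occur in position $i$. This turns $W_n$ into~\eqref{An}.
\end{proof}

\begin{example}
We have $A_3(x,u,q)=1+(u+u^2)(q+q^2)x+u^3q^3x^2$. Its Toeplitz minor $f_1^2-f_0f_2$ equals $(u+u^2)^2(q+q^2)^2-u^3q^3$, in which $u^3q^3$ has coefficient $3$.
\end{example}

Let $\mathbf{s}=(s_1,\ldots,s_n)$ be a sequence of positive integers. An \emph{$\mathbf{s}$-inversion sequence} is an integer sequence $e$ with $0\leqslant e_i<s_i$. Following~\cite{SV}, put $e_0=0$, $s_0=1$ and
$$\Asc(e)=\{0\leqslant i<n:e_i/s_i<e_{i+1}/s_{i+1}\}.$$

\begin{corollary}\label{sEuler}
For every $\mathbf{s}$, the polynomial
$$\sum_{e}x^{|\Asc(e)|}y^{\Asc(e)}\prod_{i=1}^nt_{i,e_i}$$
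is coefficientwise totally positive.
\end{corollary}

\begin{proof}
Apply Corollary~\ref{words} to words of length $n+1$ whose letters are the fractions $e/s_i$, listed in decreasing order. Give weight zero to the letters that cannot occur in a given position.
\end{proof}

Special choices of $\mathbf{s}$ give the Eulerian polynomials of signed and colored permutations~\cite{SV}. They also give the $1/k$-Eulerian polynomials, which enumerate $k$-Stirling permutations by longest ascent plateaux~\cite{MaMansour}.

Let $r_S$ be the ribbon Schur function of degree $n$ with descent set $S$. The sum $\Phi_{n,k}=\sum_{|S|=k}r_S$ is the Frobenius characteristic of a \emph{Foulkes character} of $\msn$, whose degree is an Eulerian number~\cite{Foulkes}.

\begin{corollary}\label{foulkes}
In every Toeplitz minor of $\sum_Sr_S\,y^Sx^{|S|}$, the coefficient of each monomial in $\mathbf{y}$ is Schur positive. In particular, all minors of the matrix $(\Phi_{n,j-i})_{i,j\geqslant0}$ are Schur positive.
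\end{corollary}

\begin{proof}
For $R=(h_{i-j})$, formula~\eqref{beta} gives $\beta_R(S)=r_S$. Apply Theorem~\ref{main1} and Proposition~\ref{special}$(ii)$.
\end{proof}

\subsection{A key Lemma}

Let $V=\CC^b$ have basis $v_1,\ldots,v_b$. Consider the exterior algebras
$$\FF=\textstyle\bigwedge(U\otimes V),\qquad \FF'=\textstyle\bigwedge(U'\otimes V)\subseteq\FF.$$
The groups $\GL(U)$ and $\GL(V)$ act on $\FF$, and the two actions commute. Let $\FF(i,j)$ be the span of the wedge monomials of degree $i$ in $u_0\otimes V$ and degree $j$ in $u_n\otimes V$. Put $d_i=(u_i\otimes v_1)\wedge\cdots\wedge(u_i\otimes v_b)$. For $w\in\FF'$ of degree $m$, define
$$\alpha^+(w)=d_0\wedge w,\qquad \alpha^-(w)=(-1)^{(b-1)m}\,w\wedge d_n.$$
These are isomorphisms of $\GL(U')$-modules from $\FF'$ onto $\FF(b,0)$ and $\FF(0,b)$, respectively. For $g\in\GL(V)$ they satisfy
\begin{equation}\label{twist}
g\,\alpha^{\pm}(w)=\det(g)\,\alpha^{\pm}(gw).
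\end{equation}
Let $\rho:\FF\to\FF'$ be the projection onto $\FF(0,b)$ followed by $(\alpha^-)^{-1}$.

Give $x_j$ and $y_i$ nonzero complex values, and put
$$X=\operatorname{diag}(x_1,\ldots,x_b)\in\GL(V),\qquad Y=\operatorname{diag}(y_1,\ldots,y_{n-1})\in\GL(U').$$

\begin{lemma}\label{trace}
The operator $T=\rho R\alpha^+Y$ on $\FF'$ commutes with $\GL(V)$, and
$$\tr(TX)=H_R(x_1)H_R(x_2)\cdots H_R(x_b).$$
\end{lemma}

\begin{proof}
The first assertion follows from~\eqref{twist}, since $\GL(V)$ preserves each $\FF(i,j)$.

The space $\FF'$ has a basis consisting of the vectors $w=w_1\wedge\cdots\wedge w_b$, where $w_j$ is the wedge of the $u_i\otimes v_j$ over $i\in S_j\subseteq[n-1]$, in increasing order. Put $k_j=|S_j|$. Reordering the factors gives
\begin{align*}
d_0\wedge w&=(-1)^{\sum_jk_j(b-j)}\bigwedge_{j=1}^b\bigl((u_0\otimes v_j)\wedge w_j\bigr),\\
w\wedge d_n&=(-1)^{\sum_jk_j(j-1)}\bigwedge_{j=1}^b\bigl(w_j\wedge(u_n\otimes v_j)\bigr).
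\end{align*}
The product of these two signs is the sign in the definition of $\alpha^-$.

The matrix $R$ preserves each subspace $U\otimes v_j$. The coefficient of $w_j\wedge(u_n\otimes v_j)$ in $R((u_0\otimes v_j)\wedge w_j)$ is $\beta_R(S_j)$. Hence the diagonal entry of $TX$ at $w$ is $\prod_j\beta_R(S_j)y^{S_j}x_j^{k_j}$. Summing over $S_1,\ldots,S_b$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{main1}}

By Lemma~\ref{schur}, it suffices to consider the Schur coefficients $D_\lambda$ of $\prod_{j=1}^bH_R(x_j)$. We may assume that $\lambda$ has at most $b$ parts and that $\lambda_1\leqslant n-1$, since otherwise $D_\lambda=0$.

\quad(A) Let $W'\subseteq\FF'$ be the space of $\GL(V)$-highest weight vectors of weight $\lambda$. Let $W\subseteq\FF$ be the corresponding space for the weight $\lambda+(1^b)$. By skew Howe duality~\cite{Howe}, $W'$ is an irreducible $\GL(U')$-module, and $W$ is the irreducible $\GL(U)$-module with highest weight
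$$\nu=(b,\lambda'_1,\ldots,\lambda'_{n-1},0).$$
Here $\lambda'$ is the conjugate of $\lambda$. Since $T$ commutes with $\GL(V)$, Lemma~\ref{trace} gives
\begin{equation}\label{Dtrace}
D_\lambda=\tr(T|_{W'}).
\end{equation}

By~\eqref{twist}, we have $\alpha^+(W')=W\cap\FF(b,0)$ and $\alpha^-(W')=W\cap\FF(0,b)$. The first space contains the highest weight vector of $W$. The second contains the lowest weight vector, whose weight is the reverse of $\nu$. Both spaces are irreducible under $\GL(U')$. Therefore $\alpha^{\pm}(W')=W^{\pm}$, in the notation of Lemma~\ref{levi}.

\quad(B) Choose canonical bases $B'$ of $W'$ and $B$ of $W$. An isomorphism of irreducible modules takes a canonical basis to a canonical basis. So by Lemma~\ref{levi}$(ii)$ there are nonzero constants $c^+$ and $c^-$ such that
$$\alpha^{\pm}(w)=c^{\pm}w^{\pm}\quad\text{with }w^{\pm}\in B,\qquad\text{for every }w\in B'.$$
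Each element of $B$ is a weight vector, and hence lies in a single $\FF(i,j)$. Thus $\rho(w^-)=w/c^-$ for $w\in B'$, and $\rho$ kills the remaining elements of $B$.

Let $\varphi_w(R)$ be the coefficient of $w^-$ in $Rw^+$, and let $\operatorname{wt}(w)$ be the weight of $w$. Then~\eqref{Dtrace} becomes
\begin{equation}\label{Dformula}
D_\lambda=\frac{c^+}{c^-}\sum_{w\in B'}y^{\operatorname{wt}(w)}\varphi_w(R).
\end{equation}
By Lemma~\ref{levi}$(i)$, each $\varphi_w$ belongs to $\mathcal{C}_n$. The constant $c^+/c^-$ does not depend on $R$ or $\mathbf{y}$.

\quad(C) It remains to show that $c^+/c^-$ is a positive real number. Take all $y_i=1$ and
$$R=(I+F_1)\cdots(I+F_n)\cdot(I+F_n)\cdots(I+F_1).$$
All entries of this matrix below the diagonal equal $2$. By~\eqref{beta}, we have $\beta_R(S)=2$ for every $S$, so $H_R(x)=2(1+x)^{n-1}$. The dual Cauchy identity gives $D_\lambda=2^bs_{\lambda'}(1^{n-1})>0$. The sum in~\eqref{Dformula} is a nonnegative real number, by Proposition~\ref{special}$(i)$. Hence $c^+/c^->0$, and the theorem follows. \qed

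\section{Interlacing of refined Eulerian polynomials}\label{sec4}

\subsection{Preliminary}

The proof of real-rootedness in~\cite{SV} refines the polynomials by the last letter and shows that the refinements interlace in pairs. Athanasiadis and Wagner~\cite{AW} introduced a stronger notion. They call a sequence of real polynomials \emph{fully interlacing} if the matrix obtained by interleaving their Toeplitz matrices is totally nonnegative.

\begin{definition}
The interlacing matrix $\mathcal{L}_n$ has rows indexed by the integers $m\geqslant0$. Its columns are indexed by the pairs $(k,a)$ with $k\geqslant0$ and $0\leqslant a<r$, in lexicographic order. The entry in row $m$ and column $(k,a)$ is $[x^{k-m}]W_{n,a}(x)$.
\end{definition}

Let $G=\GL_b$ over an algebraically closed field of characteristic $p>0$, and let $G_1$ be its first Frobenius kernel. For a dominant weight $\lambda$, let $L(\lambda)$, $\Delta(\lambda)$ and $\nabla(\lambda)$ be the simple, Weyl and induced modules. The last two have character $s_\lambda$. We denote the Frobenius twist of a module $E$ by $E^{[1]}$.

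The \emph{class} of $f\in\mathbb{Z}^b$ consists of the sum $\sum_jf_j$ together with the multiset of the residues of the $f_j$ modulo $p$. We use the following facts from Jantzen~\cite[II.4, II.5, II.6, II.10]{Jantzen}.
\begin{itemize}
\item[$(J_1)$] The space $\Ext^i_G(\Delta(\lambda),\nabla(\kappa))$ is one-dimensional if $i=0$ and $\lambda=\kappa$, and is zero otherwise. The coefficient of $s_\lambda$ in the character of a finite-dimensional module $M$ is $\sum_i(-1)^i\dim\Ext^i_G(\Delta(\lambda),M)$.
\item[$(J_2)$] If $\lambda_1-\lambda_b+b-1\leqslant p$, then $L(\lambda)=\nabla(\lambda)$.
\item[$(J_3)$] If $L(\lambda)$ and $L(\kappa)$ are composition factors of an indecomposable module, then $\lambda+\delta$ and $\kappa+\delta$ have the same class.
\item[$(J_4)$] The Steinberg module $\St=\nabla((p-1)\delta)$ is injective over $G_1$.
\end{itemize}

By $(J_3)$, every finite-dimensional module $M$ is a direct sum of submodules $\operatorname{pr}_{\mathfrak{c}}M$ indexed by the classes $\mathfrak{c}$. Since $\nabla(\lambda)$ is indecomposable, $\ch\operatorname{pr}_{\mathfrak{c}}M$ is the part of the Schur expansion of $\ch M$ in which $\lambda+\delta$ has class $\mathfrak{c}$.

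\subsection{Main results}

\begin{theorem}\label{main2}
For all $n,r\geqslant1$, every minor of $\mathcal{L}_n$ is a polynomial in $\mathbf{y}$ and $\mathbf{t}$ with nonnegative coefficients.
\end{theorem}

The substitutions in Corollaries~\ref{words} and~\ref{sEuler} give the same conclusion for permutations and for $\mathbf{s}$-inversion sequences, refined by their last entries. We record what this says about two consecutive Eulerian polynomials.

\begin{corollary}
Write $A_n(x,u,q)=\sum_kA_{n,k}x^k$. Every minor of the matrix
$$\begin{pmatrix}
A_{n+1,0}&A_{n,0}&A_{n+1,1}&A_{n,1}&A_{n+1,2}&A_{n,2}&\cdots\\
0&0&A_{n+1,0}&A_{n,0}&A_{n+1,1}&A_{n,1}&\cdots\\
0&0&0&0&A_{n+1,0}&A_{n,0}&\cdots\\
\vdots&\vdots&\vdots&\vdots&\vdots&\vdots&
\end{pmatrix}$$
lies in $\mathbb{N}[u,q]$.
\end{corollary}

\begin{proof}
Encode $\mathfrak{S}_{n+1}$ by words as in Corollary~\ref{words}, with $r=n+1$. The last letter is $r-1$ exactly when $\pi(n+1)=n+1$. Hence $W_{n+1,r-1}=A_n(x,u,q)$, while $\sum_aW_{n+1,a}=A_{n+1}(x,u,q)$. The displayed matrix is therefore the product of $\mathcal{L}_{n+1}$ and a block diagonal matrix. Each block has the two columns $(1,\ldots,1)^T$ and $(0,\ldots,0,1)^T$, so this second factor is totally nonnegative. Apply the Cauchy--Binet formula.
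\end{proof}

\subsection{A key Lemma}

\begin{lemma}\label{steinberg}
Let $C$ be a positive integer, and suppose that $p\geqslant2C+b$. Let $M$ be a finite-dimensional polynomial $G$-module all of whose weights have degree at most $Cp$. If $M$ is injective over $G_1$, then $\ch M$ is Schur positive.
\end{lemma}

\begin{proof}
Let $\lambda$ be a partition of size at most $Cp$ with at most $b$ parts. Write $\Hom_{G_1}(\Delta(\lambda),M)=E^{[1]}$. Since $M$ is injective over $G_1$, the Lyndon--Hochschild--Serre spectral sequence gives
$$\Ext^i_G(\Delta(\lambda),M)\cong H^i(G,E).$$
The weights of $\Delta(\lambda)^*\otimes M$ have all their coordinates in $[-Cp,Cp]$. So the weights of $E$ have all their coordinates in $[-C,C]$. By $(J_2)$, every composition factor of $E$ is an induced module. By $(J_1)$, it follows that $H^i(G,E)=0$ for $i>0$. The coefficient of $s_\lambda$ in $\ch M$ is thus $\dim\Hom_G(\Delta(\lambda),M)\geqslant0$.
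\end{proof}

\subsection{Proof of Theorem~\ref{main2}}

Fix rows $m_1>\cdots>m_b\geqslant0$, and put $C=m_1+\cdots+m_b+nb$. Choose a prime $p\geqslant\max(r,2C+b)$. Enlarge the alphabet to $\{0,\ldots,p-1\}$, giving the new letters weight zero. This only inserts zero columns into $\mathcal{L}_n$. We now label the column $(k,a)$ by the integer $f=pk+a$.

\quad(A) Put $y_0=y_n=1$ and $z_i=y_{i-1}/y_i$. On polynomials in a variable $\xi$, let $K$ be multiplication by $1+\xi+\cdots+\xi^{p-1}$. Define linear operators $\Omega_i$ by
$$\Omega_i(\xi^{pk+a})=t_{i,a}z_i^k\,\xi^{pk+a}\qquad(0\leqslant a<p).$$
We claim that
\begin{equation}\label{transfer}
\Omega_nK\cdots\Omega_1K\,\xi^{pm}=\sum_f(\mathcal{L}_n)_{m,f}\,\xi^f.
\end{equation}
The left side is a sum over the sequences $pm=f_0,f_1,\ldots,f_n$ with $0\leqslant f_i-f_{i-1}<p$. Write $f_i=pk_i+w_i$ with $0\leqslant w_i<p$. Such a sequence is determined by the word $w=w_1\cdots w_n$, which is arbitrary, and we have $k_i=m+\des(w_1\cdots w_i)$. Moreover,
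$$\prod_{i=1}^nz_i^{k_i}=\prod_{i=1}^{n-1}y_i^{k_{i+1}-k_i}=y^{\Des(w)}.$$
This proves~\eqref{transfer}.

\quad(B) From now on, alternants and Schur polynomials are taken in the variables $\xi_1,\ldots,\xi_b$. Apply the operator in~\eqref{transfer}, in each of these variables, to $a_{p\mathbf{m}}=\det(\xi_j^{pm_i})$. By the Cauchy--Binet formula, the result is
\begin{equation}\label{minors}
\sum_{f_1>\cdots>f_b}\det\bigl((\mathcal{L}_n)_{m_i,f_j}\bigr)\,a_f.
\end{equation}
In this computation, each $K$ multiplies by $\prod_j(1+\xi_j+\cdots+\xi_j^{p-1})$. This product is the character of the truncated symmetric algebra $P$, the quotient of the symmetric algebra of the natural $G$-module by the ideal generated by the $p$-th powers of the linear forms.

Each $\Omega_i$ multiplies $a_f$ by the monomial
$$\prod_{j=1}^b t_{i,\,f_j\bmod p}\;z_i^{\lfloor f_j/p\rfloor}.$$
This monomial depends only on $i$ and on the class $\mathfrak{c}$ of $f$. We denote it by $\omega_i(\mathfrak{c})$.

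\quad(C) Put $\mu=\mathbf{m}-\delta$ and $M_0=\St\otimes\nabla(\mu)^{[1]}$. Then
$$\ch M_0=\frac{a_{p\delta}}{a_\delta}\cdot\frac{a_{p\mathbf{m}}}{a_{p\delta}}=\frac{a_{p\mathbf{m}}}{a_\delta}.$$
For a sequence of classes $\mathfrak{c}_1,\ldots,\mathfrak{c}_n$, define $M_i=\operatorname{pr}_{\mathfrak{c}_i}(P\otimes M_{i-1})$. By (B), the quotient of~\eqref{minors} by $a_\delta$ equals
$$\sum_{\mathfrak{c}_1,\ldots,\mathfrak{c}_n}\omega_1(\mathfrak{c}_1)\cdots\omega_n(\mathfrak{c}_n)\,\ch M_n.$$

Injectivity over $G_1$ is preserved by tensoring with a finite-dimensional module and by taking direct summands. So $(J_4)$ shows that every $M_n$ is injective over $G_1$. It is a polynomial module, and its weights have degree at most $p\sum_im_i+nb(p-1)\leqslant Cp$. By Lemma~\ref{steinberg}, $\ch M_n$ is Schur positive.

Comparing the coefficients of $s_{f-\delta}$, we see that each minor in~\eqref{minors} is a nonnegative combination of Laurent monomials in $\mathbf{y}$ and $\mathbf{t}$. These minors are polynomials, so the proof is complete. \qed

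\section{Stable symmetric polynomials}\label{sec5}

\subsection{Preliminary}

A nonzero real polynomial is \emph{stable} if it does not vanish when all its variables have positive imaginary part. Differentiation, and specialization of a variable to a real number, take a stable polynomial to a stable polynomial or to zero~\cite{Wagner}. Stability is the usual multivariate substitute for real-rootedness. In particular, the multivariate Eulerian polynomials of $k$-Stirling permutations are stable~\cite{HV}.

In two variables, a homogeneous symmetric stable polynomial with nonnegative coefficients is $e$-positive, because real zeros imply $\gamma$-positivity. In three variables this fails, as shown by
$$(x_1+x_2)(x_1+x_3)(x_2+x_3)=e_1e_2-e_3=s_{21}.$$
One may still ask whether stability implies Schur positivity. If it did, then $f$ would be coefficientwise totally positive whenever $f$, or its reciprocal, is stable in all the variables and has nonnegative coefficients.

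Pointwise real-rootedness is known to be insufficient for this conclusion. The independence polynomials of claw-free graphs are real-rooted, but Matherne and Morales~\cite{MM} found claw-free graphs whose chromatic symmetric functions are not Schur positive. We show that stability is insufficient as well.

\subsection{A key Lemma}

In the variables $t_1,\ldots,t_{10}$, put
$$\ell=\sum_{i=1}^{10}t_i,\qquad Q=\sum_{a=1}^5(t_{2a-1}-t_{2a})^2,\qquad g(x)=(x+\ell)^2-Q.$$

\begin{lemma}\label{lorentz}
The polynomial $g$ has nonnegative coefficients and is stable in $x,t_1,\ldots,t_{10}$. In the Schur expansion of $g(x_1)\cdots g(x_{10})$, the coefficient of $t_1\cdots t_{10}\,s_{(1^{10})}$ is negative.
\end{lemma}

\begin{proof}
The first assertion is clear. For stability, suppose that all variables have positive imaginary part. Write
$$(x+\ell,\,t_1-t_2,\ldots,t_9-t_{10})=A+\mathrm{i}B\qquad\text{with }A,B\in\mathbb{R}^6.$$
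For the Lorentz form of signature $(1,5)$, we have $\langle B,B\rangle>0$. If $g=0$, then $\langle A,B\rangle=0$ and $\langle A,A\rangle=\langle B,B\rangle>0$. This is impossible, since the form is negative definite on $B^{\perp}$.

By the dual Cauchy identity, the coefficient of $s_{(1^{10})}$ in $\prod_jg(x_j)$ is
$$h_{10}(\ell+\sqrt Q,\ell-\sqrt Q)=\sum_{k=0}^5\binom{11}{2k+1}\ell^{10-2k}Q^k.$$
The coefficient of $t_1\cdots t_{10}$ in $\ell^{10-2k}Q^k$ is $\binom5k k!\,(-2)^k(10-2k)!$. The required coefficient is therefore
$$11!\sum_{k=0}^5\frac{(-1)^k}{(2k+1)!!}\binom5k
=11!\left(1-\frac53+\frac{10}{15}-\frac{10}{105}+\frac5{945}-\frac1{10395}\right).$$
The sum in parentheses equals $-936/10395$, which is negative.
\end{proof}

\subsection{Main results}

\begin{theorem}
There is a homogeneous symmetric stable polynomial of degree $10$ in ten variables that has nonnegative coefficients and is not Schur positive.
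\end{theorem}

\begin{proof}
Take the coefficient of $t_1\cdots t_{10}$ in $g(x_1)\cdots g(x_{10})$. It is symmetric and homogeneous of degree $10$, and it has nonnegative coefficients. By Lemma~\ref{lorentz}, it has a negative Schur coefficient, so it is nonzero. It is obtained from a stable polynomial by differentiating once in each $t_i$ and then setting each $t_i=0$. Hence it is stable.
\end{proof}

Combining Lemmas~\ref{schur} and~\ref{lorentz}, we get the following result.

\begin{corollary}
The quadratic polynomial $g(x)$ is stable in all its variables and has nonnegative coefficients, but it is not coefficientwise totally positive.
\end{corollary}

\end{document}
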